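\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\ang}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sinc}{sinc}

\title{Common linear equations over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear equation is \emph{common over the integers} if random colorings asymptotically minimize its number of monochromatic solutions among all two-colorings of $\{1,\dots,n\}$. Costello and Elvin conjectured that this happens exactly when the coefficients cancel in pairs. We prove the ``only if'' direction. In particular, no equation with an odd number of variables is common over the integers, although all of them are common over finite fields. The proof puts random signs on wave packets, adapting the random Fourier coefficients of Fox, Pham, and Zhao.

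The ``if'' direction is known to fail. We give a general obstruction to it, and we also find infinitely many new common equations. For example, $x+By=z+Bw$, with $B$ a positive integer, is common if and only if $B\notin\{2,3\}$.
\end{abstract}

\maketitle

\section{Introduction}

Goodman \cite{Go} showed that a random two-coloring of the edges of a large complete graph has asymptotically the fewest monochromatic triangles. Graphs that share this property with the triangle are called \emph{common}. Erd\H{o}s \cite{Er} expected all cliques to be common, but Thomason \cite{Th} found that $K_4$ is not, and no description of the common graphs is known.

The corresponding problem for colorings of $[n]=\{1,\dots,n\}$ goes back to Graham, R\"odl, and Ruci\'nski \cite{GRR}, who studied monochromatic solutions of $x+y=z$. For that equation the least possible proportion is asymptotically $2/11$, by work of Robertson and Zeilberger \cite{RZ} and of Schoen \cite{Sch}, while a random coloring gives $1/4$. Parrilo, Robertson, and Saracino \cite{PRS} showed that random colorings can also be beaten for $x+y=2z$; see \cite{BCG} for further patterns. Costello and Elvin \cite{CE} asked for which equations they cannot be beaten.

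\begin{definition}
Let $L(x)=a_1x_1+\dots+a_kx_k$, where $a_1,\dots,a_k$ are nonzero integers, not all of the same sign. The equation $L=0$ is \emph{common over the integers} if, in every two-coloring of $[n]$, the proportion of its solutions in $[n]^k$ that are monochromatic is at least $2^{1-k}-o(1)$, where the error term depends only on $L$ and $n$. Otherwise it is \emph{uncommon}. The coefficients \emph{cancel in pairs} if they can be split into pairs of the form $\{a,-a\}$.
\end{definition}

Over finite fields the analogous question has a complete answer. Cameron, Cilleruelo, and Serra \cite{CCS} showed that every equation with an odd number of variables is common there. Fox, Pham, and Zhao \cite{FPZ}, confirming a conjecture of Saad and Wolf \cite{SW}, showed that an equation with an even number of variables is common there exactly when its coefficients cancel in pairs. Their construction lifts to periodic colorings of the integers. No such lift can help with an odd number of variables, since the equation is then common modulo every large prime. Costello and Elvin nevertheless proved that all three-variable equations are uncommon over the integers, and proposed the following classification.

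\begin{conjecture}[\cite{CE}]\label{conj}
A linear equation is common over the integers if and only if its coefficients cancel in pairs.
\end{conjecture}

Dong, Mani, Pham, and Tidor \cite{DMPT} refuted the ``if'' direction by showing that $x+2y=z+2w$ is uncommon. To our knowledge, the ``only if'' direction has remained open for every odd $k\ge5$. Our main result establishes it.

\begin{theorem}\label{thm:main}
If a linear equation is common over the integers, then its coefficients cancel in pairs. In particular, every equation with an odd number of variables is uncommon over the integers.
\end{theorem}

The key idea comes from \cite{FPZ}. One chooses the coefficients of a perturbation at random, so that the change in the count has mean zero, and checks that this change is not constant. It must then sometimes be negative. In \cite{FPZ} the perturbation is a sum of characters. We use instead a sum of tiny wave packets, placed where they detect the endpoints of the interval. As in \cite{PRS,BCG,CE}, the resulting colorings depend on position in the interval rather than on residues.

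It remains to consider equations of the form
\begin{equation}\label{eq:paired}
b_1(x_1-y_1)+\dots+b_m(x_m-y_m)=0,
\end{equation}
with $b_1,\dots,b_m$ positive integers. When all the $b_j$ are equal, the equation is common \cite{CE}. In general, choosing the phases of suitable Fourier coefficients gives an arithmetic obstruction.

\begin{theorem}\label{thm:char}
Let $m\ge2$. Suppose that some completely multiplicative function $\chi$, from the positive integers to the unit circle, satisfies
\begin{equation}\label{eq:char}
2\,\Bigl|\sum_{j=1}^m\chi(b_j)\,b_j^{m-1}\Bigr|^2<\sum_{j=1}^m b_j^{2m-2}.
\end{equation}
Then \eqref{eq:paired} is uncommon over the integers.
\end{theorem}

For instance, let $\lfloor m/2\rfloor$ of the $b_j$ equal $N$ and let the others equal $N+1$. Taking $\chi(N+1)=-\chi(N)$ gives \eqref{eq:char} for large $N$. So the ``if'' direction of Conjecture~\ref{conj} fails for every even $k\ge4$.

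One might now suspect that \eqref{eq:paired} is common only when all the $b_j$ are equal. This is also false. With four variables, Theorem~\ref{thm:char} turns out to be close to the truth.

\begin{theorem}\label{thm:four}
Let $a<b$ be positive integers and let $\beta=b/a$. The equation $ax+by=az+bw$ is
\begin{enumerate}
\item[(a)] uncommon over the integers if $\beta<2+\sqrt3$;
\item[(b)] common over the integers if $\beta=4$ or $\beta\ge5$.
\end{enumerate}
In particular, for a positive integer $B$, the equation $x+By=z+Bw$ is common over the integers if and only if $B\notin\{2,3\}$.
\end{theorem}

The case $\beta=2$ is the result of \cite{DMPT}. We do not obtain a full classification. However, Theorems~\ref{thm:main} and~\ref{thm:four} decide every equation with at most five variables, apart from those of Theorem~\ref{thm:four} with $\beta\in(2+\sqrt3,4)\cup(4,5)$.

\section{Proofs}

We begin by passing from colorings to functions. Let $x$ be a uniformly random point of the $(k-1)$-dimensional polytope $\{x\in[0,1]^k:L(x)=0\}$. For bounded $F,f\colon[0,1]\to\RR$, put
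\[
\Lambda(F)=\mathbb E\,F(x_1)\cdots F(x_k),\qquad
\Phi(f)=\frac{\Lambda(1+f)+\Lambda(1-f)}2-1 .
\]
Given a continuous $f\colon[0,1]\to[-1,1]$, color each $t\in[n]$ red with probability $(1+f(t/n))/2$, independently. After division by $n$, the solutions in $[n]^k$ equidistribute in the polytope. Unless the equation is $x_1=x_2$, a vanishing proportion of them have a repeated coordinate. So the expected proportion of monochromatic solutions tends to $2^{1-k}(1+\Phi(f))$. Hence, to prove that an equation is uncommon, it is enough to find such an $f$ with $\Phi(f)<0$.

Let $U_1,\dots,U_k$ be independent and uniform on $[0,1]$. For a nonempty proper subset $S\subset[k]$, the density of $(x_i)_{i\in S}$ on $[0,1]^S$ is $h_S(\sum_{i\in S}a_ix_i)$. Here $h_S$ is the density of $-\sum_{i\notin S}a_iU_i$, multiplied by a positive constant. This density is a convolution of $k-|S|$ uniform densities on intervals with integer endpoints. Therefore
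\begin{equation}\label{eq:spline}
h_S(u)=\sum_{e\in\ZZ}\gamma_{S,e}\,(u-e)_+^{k-|S|-1}
\end{equation}
almost everywhere, where the sum is finite and $u_+^j=u^j1_{u>0}$.

Fourier transforms on $\RR$ are normalized by $\wh F(\theta)=\int F(t)e^{-2\pi i\theta t}\,dt$, and we write $\sinc\theta=\sin(\pi\theta)/(\pi\theta)$. Norms and inner products of functions on $\RR$ are those of $L^2$.

We now prove Theorem~\ref{thm:main}. The even case is the argument of \cite{FPZ}, whose relevance to the integers was noted in \cite{CE}. We recall it because it is the model for the odd case.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $k$ is even and that the coefficients do not cancel in pairs. Fix a prime $p>2\max|a_i|$, so that they do not cancel in pairs modulo $p$ either. Choose unit complex numbers $\xi_r$, for $r\in\FF_p\setminus\{0\}$, uniformly and independently subject to $\xi_{-r}=\overline{\xi_r}$. The real number $H=\sum_{r\ne0}\prod_i\xi_{a_ir}$ has mean zero, and it is positive when all $\xi_r$ are close to $1$. So we can fix a choice with $H<0$. Color $t\in[n]$ red with probability $(1+f(t))/2$, where $f(t)=p^{-1}\sum_{r\neq0}\xi_re^{2\pi irt/p}$. The solutions in $[n]^k$ equidistribute among the solutions modulo $p$, so the expected monochromatic proportion tends to $2^{1-k}(1+p^{-k}H)<2^{1-k}$.

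From now on $k\ge3$ is odd, and $d=k-1$. Every subset of $[k]$ of even size is proper, so
\begin{equation}\label{eq:expand}
\Phi(f)=\sum_{\substack{\emptyset\ne S\subset[k]\\|S|\text{ even}}}
\int_{[0,1]^S}h_S\Bigl(\sum_{i\in S}a_ix_i\Bigr)\prod_{i\in S}f(x_i)\,dx .
\end{equation}

\medskip\noindent\emph{Finding a jump.}
For $s\in(0,1)^d$, let
\[
K(s)=\sum_\sigma h_{\sigma([d])}\Bigl(\sum_{r=1}^da_{\sigma(r)}s_r\Bigr),
\]
where $\sigma$ runs over the injections $[d]\to[k]$. If $\sigma$ omits the index $l$, then its term is a positive constant times the indicator of the condition
\begin{equation}\label{eq:slab}
-\frac1{a_l}\sum_{r=1}^da_{\sigma(r)}s_r\in[0,1].
\end{equation}
So $K$ is locally constant outside a finite union of hyperplanes $\sum_rc_rs_r=e$, in which $e$ is an integer and all the $c_r$ are nonzero integers. We claim that $K$ takes at least two values outside these hyperplanes. Let $T=\sum_ia_i$. Replacing $L$ by $-L$ if necessary, we may assume that $T\ge0$.

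Suppose that $T>0$. At $s=(t,\dots,t)+y$, the expression in \eqref{eq:slab} equals
\[
t\Bigl(1-\frac T{a_l}\Bigr)-\frac1{a_l}\sum_ra_{\sigma(r)}y_r .
\]
Compare a value of $t$ near $0$ with one near $1$, using the same generic and much smaller $y$. If $a_l>0$, then \eqref{eq:slab} has the same truth value at both points: it holds if $a_l>T$, fails if $a_l<T$, and depends only on $y$ if $a_l=T$. If $a_l<0$, then it holds at the first point and fails at the second. Some coefficient is negative, so the two values of $K$ differ.

Suppose that $T=0$. Then all the conditions \eqref{eq:slab} hold near $(\frac12,\dots,\frac12)$. As $k\ge3$, there are $l\ne l'$ with $a_la_{l'}>0$. Take an injection $\sigma$ that omits $l$ and has $\sigma(1)=l'$. For this $\sigma$, condition \eqref{eq:slab} fails near $(1,0,\dots,0)$. The claim follows.

Consequently one of our hyperplanes, say $\sum_rc_rs_r=e$, has a nonempty relatively open piece in $(0,1)^d$ which meets none of the others and across which $K$ jumps by a nonzero amount. Choose $s$ in this piece generically, so that
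\begin{equation}\label{eq:generic}
\text{if $A\in\ZZ^d$ and $\textstyle\sum_rA_rs_r\in\ZZ$, then $A$ is proportional to $(c_1,\dots,c_d)$.}
\end{equation}

\medskip\noindent\emph{The random function.}
Let $\varphi$ be a nonzero smooth even real function supported in $[-1,1]$. Put $j_1=k$ and $j_2=\dots=j_d=k+1$, so that $J=j_1+\dots+j_d$ is odd. For a sufficiently small $\delta>0$, let
\[
\psi_r(t)=\varphi^{(j_r)}\bigl(c_r(t-s_r)/\delta\bigr).
\]
Each $\psi_r$ is supported within distance $\delta$ of $s_r$, is even or odd about $s_r$, and is orthogonal to all polynomials of degree less than $k$. Let $\xi_1,\dots,\xi_d$ be independent uniform signs and put
\[
f=\epsilon\sum_{r=1}^d\xi_r\psi_r,
\]
where $\epsilon>0$ is small enough that always $|f|\le1$. By \eqref{eq:expand}, $\Phi(f)$ is the sum, over nonempty sets $S$ of even size and maps $\pi\colon S\to[d]$, of the terms
\[
\epsilon^{|S|}I(S,\pi)\prod_{i\in S}\xi_{\pi(i)},\qquad
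I(S,\pi)=\int h_S\Bigl(\sum_{i\in S}a_ix_i\Bigr)\prod_{i\in S}\psi_{\pi(i)}(x_i)\,dx .
\]

\medskip\noindent\emph{The mean is zero.}
Only maps $\pi$ whose fibers all have even size contribute to the mean. We show that $I(S,\pi)=0$ for each of them. Write $x_i=s_{\pi(i)}+y_i$ and $A_r=\sum_{\pi(i)=r}a_i$. The argument of $h_S$ is then
\[
u=\sum_rA_rs_r+\sum_{i\in S}a_iy_i=\sum_rA_rs_r+O(\delta).
\]
The image of $\pi$ has size at most $d/2$, so some $A_r$ is zero. Since no $c_r$ is zero, \eqref{eq:generic} shows that either $\sum_rA_rs_r\notin\ZZ$ or $A=0$.

In the first case, \eqref{eq:spline} shows that $h_S$ is a polynomial of degree less than $k$ on the relevant range of $u$. Hence $I(S,\pi)=0$.

In the second case $u=\sum_ia_iy_i$. On the relevant range, $h_S(u)$ is such a polynomial plus a multiple of $u_+^j$, where $j=k-|S|-1$ is \emph{even}. Each $\psi_r$ occurs an even number of times in the product, so the product is invariant under $y\mapsto-y$. We may therefore replace $u_+^j$ by
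\[
\tfrac12\bigl(u_+^j+(-u)_+^j\bigr)=\tfrac12u^j\qquad(u\neq0),
\]
and again $I(S,\pi)=0$.

\medskip\noindent\emph{The value is not constant.}
Reduce $\Phi(f)$ to a multilinear polynomial in the signs, using $\xi_r^2=1$. As $|S|\le d$, the monomial $\xi_1\cdots\xi_d$ arises only from bijections $\pi$. Its coefficient is thus
\[
\epsilon^d\int K(t)\prod_{r=1}^d\psi_r(t_r)\,dt .
\]
On the support of the product, $K(t)$ is a constant plus a nonzero multiple of the indicator of $\sum_rc_r(t_r-s_r)>0$. The constant contributes nothing. Substituting $z_r=c_r(t_r-s_r)/\delta$, we see that the coefficient is a nonzero multiple of
\begin{align*}
\int_{z_1+\dots+z_d>0}\prod_r\varphi^{(j_r)}(z_r)\,dz
&=\int_0^\infty(\varphi^{*d})^{(J)}(z)\,dz\\
&=-(\varphi^{*d})^{(J-1)}(0)
=-\int(2\pi i\theta)^{J-1}\wh\varphi(\theta)^d\,d\theta,
\end{align*}
where $\varphi^{*d}$ is the $d$-fold convolution. The last integral is nonzero, because $\wh\varphi$ is real and both $J-1$ and $d$ are even.

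So $\Phi(f)$ is a nonconstant random variable with mean zero. It is negative for some choice of signs, and the equation is uncommon.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Equation \eqref{eq:paired} is invariant under translation, so we may work on $[-\frac12,\frac12]$ instead of $[0,1]$. By Plancherel's theorem, $\Lambda(F)$ is a positive constant times $\int\prod_j|\wh F(b_j\theta)|^2\,d\theta$. For a continuous real even function $f$ on this interval, put
\[
u_j(\theta)=\frac{\wh f(b_j\theta)}{\sinc(b_j\theta)},\qquad
w(\theta)=\prod_{j=1}^m\sinc^2(b_j\theta).
\]
The $u_j$ are real. Expanding $w\prod_j(1\pm\epsilon u_j)^2$ shows that $\Phi(\epsilon f)$ is a positive constant times $\epsilon^2Q(f)+O(\epsilon^4)$, where
\[
Q(f)=\int w\Bigl(2\Bigl(\sum_ju_j\Bigr)^2-\sum_ju_j^2\Bigr)\,d\theta .
\]
It therefore suffices to find $f$ with $Q(f)<0$.

We first choose the Fourier coefficients of $f$. We claim that there is a finitely supported $c\colon\QQ_{>0}\to\RR$ such that
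\begin{equation}\label{eq:moments}
\sum_qc(q)q^{-2r}=0\qquad(1\le r\le m)
\end{equation}
and
\[
\Delta(c):=\sum_qq^{2-2m}\Bigl(2\Bigl(\sum_jc(b_jq)\Bigr)^2-\sum_jc(b_jq)^2\Bigr)<0 .
\]
Let $G$ be the multiplicative group generated by the $b_j$. On $\ell^2(G)$, the operator $Rv(q)=\sum_jb_j^{m-1}v(b_jq)$ is a Fourier multiplier. Its symbol is continuous on the dual group and takes the value $\sum_j\chi(b_j)b_j^{m-1}$. By \eqref{eq:char} and Plancherel's theorem, some $v$ satisfies
\[
2\|Rv\|^2<\Bigl(\sum_jb_j^{2m-2}\Bigr)\|v\|^2 .
\]
By approximation we may take $v$ finitely supported, and by passing to its real or imaginary part we may take it real. The function $c_0(q)=q^{m-1}v(q)$, extended by zero outside $G$, then has $\Delta(c_0)<0$.

To arrange \eqref{eq:moments}, take a prime $p$ dividing none of the $b_j$, and write $\prod_{r=1}^m(z-p^{-2r})=\sum_i\lambda_iz^i$. Set $c(p^iq)=\lambda_ic_0(q)$ for $q\in G$ and $0\le i\le m$, and set $c=0$ elsewhere. The cosets $p^iG$ are disjoint. Hence \eqref{eq:moments} holds and $\Delta(c)=\Delta(c_0)\sum_i\lambda_i^2p^{(2-2m)i}<0$, which proves the claim.

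Let $N$ tend to infinity through integers such that $Nq/b_j$ is an integer for all $j$ and all $q$ in the support of $c$. Define
\[
f_N(t)=\sum_q2c(q)(-1)^{Nq}\cos(2\pi Nqt)\qquad(|t|\le\tfrac12).
\]
For a positive integer $\nu$, the Fourier transform of $2(-1)^\nu\cos(2\pi\nu t)$ on this interval is $\sinc(\theta)\cdot2\theta^2/(\theta^2-\nu^2)$. So for $f=f_N$ we have $u_j(\theta)=V_j(\theta/N)$, where
\[
V_j(t)=\sum_qc(b_jq)\frac{2t^2}{t^2-q^2}.
\]

Let $V(t)=\sum_q\gamma(q)\,2t^2/(t^2-q^2)$ be one of the $V_j$ or their sum. It is bounded at infinity, and by \eqref{eq:moments} it is $O(t^{2m+2})$ near $0$. Consequently
\[
t^{-2m}V(t)^2=\sum_qq^{2-2m}\gamma(q)^2\Bigl(\frac1{(t-q)^2}+\frac1{(t+q)^2}\Bigr)+E(t),
\]
where the rational function $E$ is $O(t^{-2})$ at infinity and has at most simple poles, all at points $\pm q$ with $\gamma(q)\neq0$. For these $q$, the number $Nq$ is an integer.

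The function $P(\theta)=\theta^{2m}w(\theta)$ is nonnegative, has period $1$, and is $O(\operatorname{dist}(\theta,\ZZ)^2)$. Put $C=\int P(\theta)\theta^{-2}\,d\theta$, which is positive and finite. Then
\[
\int\frac{P(\theta)}{(\theta/N\mp q)^2}\,d\theta=CN^2,\qquad
\int P(\theta)|E(\theta/N)|\,d\theta=O(N\log N).
\]
It follows that
\[
\int w(\theta)V(\theta/N)^2\,d\theta=2CN^{2-2m}\Bigl(\sum_qq^{2-2m}\gamma(q)^2+o(1)\Bigr).
\]
Thus $Q(f_N)=2CN^{2-2m}(\Delta(c)+o(1))$, which is negative for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
(a) Since $b/a\ne1$, there is a completely multiplicative $\chi$ of modulus one with $\chi(b)=-\chi(a)$. Condition \eqref{eq:char} then reads $2(b-a)^2<a^2+b^2$, that is, $\beta^2-4\beta+1<0$. This holds for $1<\beta<2+\sqrt3$.

\medskip\noindent
(b) We reduce the problem to the nonnegativity of a quadratic form, as is also done for four-variable equations in \cite{DMPT}, and then prove that nonnegativity. Assume that $\gcd(a,b)=1$ and put $\rho=1/\beta$. Functions on $[0,1]$, including the constant function $1$, are extended to $\RR$ by zero. We write $F_\rho(t)=\beta F(\beta t)$. We claim that it suffices to prove
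\begin{equation}\label{eq:cont}
\|(1+f)*(1+f)_\rho\|^2+\|(1-f)*(1-f)_\rho\|^2\ge2\|1*1_\rho\|^2
\end{equation}
for all measurable $f\colon[0,1]\to[-1,1]$.

Indeed, take colorings $f_n\colon[n]\to\{-1,1\}$ along any sequence of $n$ tending to infinity. After passing to a subsequence, the associated step functions on $[0,1]$ converge weakly to some $f$. Put
\[
r_n^\pm(\tau)=\sum_{bx+ay=\tau}(1\pm f_n(x))(1\pm f_n(y)).
\]
The number of monochromatic solutions is $\frac1{16}\sum_\tau(r_n^+(\tau)^2+r_n^-(\tau)^2)$. For continuous compactly supported $\eta$, we have $r_n^\pm(\tau)^2\ge2n\,r_n^\pm(\tau)\eta(\tau/n)-n^2\eta(\tau/n)^2$. Hence
\[
\liminf n^{-3}\sum_\tau r_n^\pm(\tau)^2\ge
2\iint(1\pm f(x))(1\pm f(y))\,\eta(bx+ay)\,dx\,dy-\int\eta^2 .
\]
The supremum of the right side over $\eta$ is $b^{-1}\|(1\pm f)*(1\pm f)_\rho\|^2$. As $a$ and $b$ are coprime, the total number of solutions is $(b^{-1}\|1*1_\rho\|^2+o(1))n^3$. So \eqref{eq:cont} gives a monochromatic proportion of at least $\frac18-o(1)$, as claimed.

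\medskip\noindent\emph{The quadratic form.}
Let $A_f=f*1_\rho$, $B_f=1*f_\rho$, and $\tilde f(t)=f(1-t)$. Reflecting the two variables that are scaled by $\rho$ gives $\ang{f*f_\rho,1*1_\rho}=\langle A_f,B_{\tilde f}\rangle$. Expanding \eqref{eq:cont}, we find that half the difference between its two sides is $\|f*f_\rho\|^2+Q(f)$, where now
\[
Q(f)=\|A_f\|^2+\|B_f\|^2+2\langle A_f,B_f+B_{\tilde f}\rangle .
\]
We show that $Q(f)\ge0$. The reflection $\tau\mapsto1+\rho-\tau$ takes $A_f$ to $A_{\tilde f}$ and $B_f$ to $B_{\tilde f}$. Splitting into even and odd parts gives $Q(f)\ge Q((f+\tilde f)/2)$, so we may assume that $f=\tilde f$.

Let $g(t)=\int_{-\infty}^tf$ and $M=\int f$, so that $g(1-t)=M-g(t)$. Then $A_f(\tau)=\beta(g(\tau)-g(\tau-\rho))$ and $\int A_f=M$. Also $B_f(\tau)$ equals $g(\beta\tau)$ on $[0,\rho]$ and equals $M$ on $[\rho,1]$. Both functions are supported in $[0,1+\rho]$ and symmetric about its midpoint. Therefore
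\begin{align*}
\|B_f\|^2&=2\rho\int_0^1g^2+(1-\rho)M^2,\\
\ang{A_f,B_f}&=M^2-2\beta\int_0^\rho g(\tau)g(1-\beta\tau)\,d\tau .
\end{align*}
We have $Q(f)=\|A_f\|^2+\|B_f\|^2+4\ang{A_f,B_f}$. The inequality $8\beta XY\le\frac87\beta^2X^2+14Y^2$ now yields
\begin{equation}\label{eq:Qlower}
Q(f)\ge\beta^2\int_\RR(g(\tau)-g(\tau-\rho))^2\,d\tau
-\frac87\beta^2\int_0^\rho g^2-12\rho\int_0^1g^2+(5-\rho)M^2 .
\end{equation}

\medskip\noindent\emph{Splitting into progressions.}
For $\tau\in(0,\rho)$, let $\ell=\ell(\tau)$ be the number of points of $\tau+\rho\ZZ$ in $[0,1]$. For almost every $\tau$ we have $\ell\in\{\lfloor\beta\rfloor,\lceil\beta\rceil\}$. Put
\[
h_i=g(\tau+(i-1)\rho)-M/2\qquad(0\le i\le\ell+1),
\]
so that $h_0=-M/2$ and $h_{\ell+1}=M/2$. The symmetry of $g$ gives
\begin{align*}
\int_0^\rho g^2&=\frac12\int_0^\rho\bigl((h_1-h_0)^2+(h_{\ell+1}-h_\ell)^2\bigr)\,d\tau,\\
\int_0^1g^2&=\int_0^\rho\sum_{i=1}^\ell\Bigl(h_i^2+\frac{M^2}4\Bigr)\,d\tau .
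\end{align*}
So the right side of \eqref{eq:Qlower} equals
\[
\int_0^\rho\Bigl(\beta^2W(h)+\Bigl(5\beta-1-\frac{3\ell}\beta\Bigr)M^2\Bigr)\,d\tau,
\]
where, with $\mu=12/\beta^3$,
\[
W(h)=\frac37(h_1-h_0)^2+\sum_{i=1}^{\ell-1}(h_{i+1}-h_i)^2+\frac37(h_{\ell+1}-h_\ell)^2-\mu\sum_{i=1}^\ell h_i^2 .
\]
The coefficient of $M^2$ is positive, since $\beta\ge4$ and $\ell\le\beta+1$. It remains to show that $W(h)\ge0$ whenever $h_0=-h_{\ell+1}$. The form $W$ is invariant under reversing the indices, so we may treat the antisymmetric and symmetric parts of $h$ separately.

If $h$ is antisymmetric, then $h_i=(h_i-h_{\ell+1-i})/2$. The Cauchy--Schwarz inequality gives
\[
\sum_{i=1}^\ell h_i^2\le\frac14\sum_{i=1}^\ell|\ell+1-2i|\sum_{j=1}^{\ell-1}(h_{j+1}-h_j)^2
\le\frac{\ell^2}8\sum_{j=1}^{\ell-1}(h_{j+1}-h_j)^2 .
\]
As $\mu\ell^2/8\le1$, we get $W(h)\ge0$.

The symmetric part has $h_0=h_{\ell+1}=0$. On such vectors $W$ is the quadratic form of $Z-\mu I$, where $Z$ is the symmetric $\ell\times\ell$ tridiagonal matrix with diagonal $(\frac{10}7,2,\dots,2,\frac{10}7)$ and adjacent entries $-1$. It is enough to find a vector $v$ with positive entries and $Zv\ge\mu v$ coordinatewise. For then, summing the inequalities
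\[
2h_ih_{i+1}\le\frac{v_{i+1}}{v_i}h_i^2+\frac{v_i}{v_{i+1}}h_{i+1}^2
\]
gives $W(h)\ge\sum_i((Zv)_i/v_i-\mu)h_i^2\ge0$.

If $\beta=4$, then $\ell=4$ and $\mu=3/16$. The vector $v=(13,16,16,13)$ works, because $Zv=(\frac{18}7,3,3,\frac{18}7)$ and $\frac{18}7>\frac{39}{16}$.

If $\beta\ge5$, take $v_i=\beta^3/6-(i-\frac{\ell+1}2)^2$. For $1\le i\le\ell$ we have $v_i>0$ and $\mu v_i\le2$. Moreover $(Zv)_i=2$ for $1<i<\ell$, while $(Zv)_1=(Zv)_\ell=2+v_0-\frac47v_1$, with $v_0$ given by the same formula. The inequality $7v_0\ge4v_1$ is equivalent to $2\beta^3\ge3\ell^2+22\ell+3$. This holds because $\ell\le\beta+1$ and $2\beta^3\ge3\beta^2+28\beta+28$ for $\beta\ge5$. This proves (b).

Finally, the case $B=1$ of the last assertion is the known one \cite{CE}. It also follows from \eqref{eq:cont} with $\rho=1$, since $F\mapsto\|F*F\|^2=\int|\wh F|^4$ is convex.
\end{proof}

\section{Concluding Remarks}

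The parity of $k$ enters the proof of Theorem~\ref{thm:main} through the exponent in \eqref{eq:spline}. For odd $k$, the singularity of $h_S$ at $0$ disappears upon symmetrization, so canceling coefficients contribute nothing to the mean. For even $k$ it survives, and it competes with the other singularities. Theorem~\ref{thm:four} shows that either side can win.

Our bounds leave a short range of ratios undecided, and we do not know whether the answer is monotone within it.

\begin{question}
Is there a constant $\beta_0$ such that $ax+by=az+bw$ is uncommon over the integers for $1<b/a<\beta_0$ and common for $b/a>\beta_0$?
\end{question}

If so, then $2+\sqrt3\le\beta_0\le4$ by Theorem~\ref{thm:four}.

With four variables, the only term beyond the quadratic one in \eqref{eq:cont} is a square. This is why a quadratic inequality was enough in Theorem~\ref{thm:four}(b). With more variables, we do not know how to control the higher terms.

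\begin{question}
Suppose that the quadratic part of $\Phi$ is positive semidefinite for equation \eqref{eq:paired}. Must the equation be common over the integers?
\end{question}

Condition \eqref{eq:char} cannot hold when one of the $b_j$ is much larger than all the others. This suggests a possible extension of Theorem~\ref{thm:four}(b).

\begin{question}
For each $m$, is there a constant $C_m$ such that \eqref{eq:paired} is common over the integers whenever $b_1\ge C_m\max_{j\ge2}b_j$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCG} S. Butler, K. P. Costello, and R. Graham, \emph{Finding patterns avoiding many monochromatic constellations}, Experiment. Math. \textbf{19} (2010).

\bibitem{CCS} P. Cameron, J. Cilleruelo, and O. Serra, \emph{On monochromatic solutions of equations in groups}, Rev. Mat. Iberoam. \textbf{23} (2007).

\bibitem{CE} K. P. Costello and G. Elvin, \emph{Avoiding monochromatic solutions to 3-term equations}, J. Comb. \textbf{14} (2023).

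\bibitem{DMPT} D. Dong, N. Mani, H. T. Pham, and J. Tidor, \emph{On monochromatic solutions to linear equations over the integers}, preprint (2024).

\bibitem{Er} P. Erd\H{o}s, \emph{On the number of complete subgraphs contained in certain graphs}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{7} (1962).

\bibitem{FPZ} J. Fox, H. T. Pham, and Y. Zhao, \emph{Common and Sidorenko linear equations}, Q. J. Math. \textbf{72} (2021).

\bibitem{Go} A. W. Goodman, \emph{On sets of acquaintances and strangers at any party}, Amer. Math. Monthly \textbf{66} (1959).

\bibitem{GRR} R. Graham, V. R\"odl, and A. Ruci\'nski, \emph{On Schur properties of random subsets of integers}, J. Number Theory \textbf{61} (1996).

\bibitem{PRS} P. A. Parrilo, A. Robertson, and D. Saracino, \emph{On the asymptotic minimum number of monochromatic 3-term arithmetic progressions}, J. Combin. Theory Ser. A \textbf{115} (2008).

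\bibitem{RZ} A. Robertson and D. Zeilberger, \emph{A 2-coloring of $[1,N]$ can have $(1/22)N^2+O(N)$ monochromatic Schur triples, but not less!}, Electron. J. Combin. \textbf{5} (1998).

\bibitem{SW} A. Saad and J. Wolf, \emph{Ramsey multiplicity of linear patterns in certain finite abelian groups}, Q. J. Math. \textbf{68} (2017).

\bibitem{Sch} T. Schoen, \emph{The number of monochromatic Schur triples}, European J. Combin. \textbf{20} (1999).

\bibitem{Th} A. Thomason, \emph{A disproof of a conjecture of Erd\H{o}s in Ramsey theory}, J. London Math. Soc. \textbf{39} (1989).

\end{thebibliography}

\end{document}
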